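\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\pounds}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Short proofs of congruences for sums involving $\binom{rk}{k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mattarei and Tauraso evaluated $\sum_k\binom{rk}{k}x^k/k$ modulo a prime $p$,
over the ranges $0<k<p$ and $0<k<p/r$,
in terms of truncated logarithms of the roots of $x(c-1)^r+c^{r-1}$.
By a second method they obtained congruences modulo $p^2$ over the longer range,
with and without the denominator $k$.
We deduce these results from a single expansion of a logarithm.
It gives exact formulas for the relevant sums over the roots,
from which each congruence can be read off one coefficient at a time.
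\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

Polynomial congruences for truncated sums involving $\binom{rk}{k}$ have been studied by Mattarei and Tauraso
for $r=2$ in~\cite{MT13,MT18}, for $r=3$ in~\cite{MT24}, and for arbitrary $r$ in~\cite{MT25}.
The model result of the last paper is the congruence
\begin{equation}\label{eq:model}
\sum_{0<k<p}\binom{rk}{k}\frac{x^k}{k}
\equiv
-rx^p\sum_{i=1}^r\LL_1(c_i)\pmod{p},
\end{equation}
for an odd prime $p>r$.
Here $x$ is an indeterminate, $c_1,\ldots,c_r$ are the roots of $x(c-1)^r+c^{r-1}$,
and $\LL_s(z)=\sum_{0<k<p}z^k/k^s$ denotes a {\em finite polylogarithm}.
Equation~\eqref{eq:model} has a companion for the range $0<k<p/r$, as well as refinements modulo $p^2$.
Our purpose is to prove these results in a shorter and uniform way.

Numerical congruences of this kind came earlier.
Sun and Tauraso~\cite[Theorem~1.2]{ST} expressed the sum in Equation~\eqref{eq:model}, for $r=2$ and $1/x$ an integer prime to $p$,
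through the $p$th term of a Lucas sequence.
Zhao, Pan and Sun~\cite{ZPS} treated the case $r=3$, $x=2$,
and Sun~\cite{Sun} related sums without the denominator $k$ to linear recurrences of order $r$.

The proofs in~\cite{MT25} follow two separate routes.
The first computes certain coefficients of $(1-z+xz^r)^p$ modulo $p^2$ in two ways,
and converts the outcome by means of functional equations for $\LL_1$.
For the shorter range it also needs a congruence between sums of $p$th powers~\cite[Lemma~5]{MT25}.
The second rests on three binomial identities~\cite[Theorem~12]{MT25}, one of them containing a double sum,
and reaches $\sum_k\binom{rk}{k}x^k/k$ modulo $p^2$ by way of $\sum_k\binom{rk}{k}x^k/k^2$ modulo $p$.

We need none of those intermediate results.
The right-hand side of Equation~\eqref{eq:model} is symmetric in the roots, and we simply compute it.
One coefficient extraction gives the identity
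\begin{equation}\label{eq:exact}
x^p\sum_{i=1}^r\bigl(\LL_1(c_i)-\LL_1(1)\bigr)
=
\sum_{0<k<p}\binom{rk-1-rp}{k-1}\frac{x^k}{p-k},
\end{equation}
and Equation~\eqref{eq:model} is its reduction modulo $p$, multiplied by $-r$.
The same computation with $c_i/(c_i-1)$ in place of $c_i$ settles the shorter range.
With $1-c_i$ in place of $c_i$ it produces the coefficients $\binom{rk-1-(r-1)p}{k-1}$.
The congruences modulo $p^2$ then come from linear extrapolation,
which recovers $\binom{rk-1}{k-1}$ modulo $p^2$ from its two shifts, by $rp$ and by $(r-1)p$.

The statements of our theorems, and the idea of using all the roots together, are due to Mattarei and Tauraso.
Computing power sums by expanding a logarithm is the classical route to the Girard--Waring formula, see~\cite{Gould},
and it occurs in the proofs of~\cite[Lemma~5 and Theorem~12]{MT25}.
What we add is the exact summation of the truncated logarithms, and the extrapolation step.
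The only congruence we quote without proof is Wolstenholme's.

Section~\ref{sec:series} contains the lemma on which everything is based.
We prove the congruences modulo $p$ in Section~\ref{sec:mod_p}, and those modulo $p^2$ in Section~\ref{sec:mod_p^2}.
For completeness, in Section~\ref{sec:ranges} we also recover the result of~\cite{MT25} on intermediate ranges of summation.
Section~\ref{sec:numerical} gives a numerical application.

\section{The power series $\log\prod_i(1+\alpha_it)$}\label{sec:series}

Throughout, $p$ is an odd prime and $r$ is a positive integer.
We do not assume $r<p$ unless we say so.
We let $x$ be an indeterminate over $\Q_p$, and define $c_1,\ldots,c_r$ in an algebraic closure of $\Q_p(x)$ by
\[
x(c-1)^r+c^{r-1}=x\prod_{i=1}^r(c-c_i).
\]
Taking $c=1$ shows $x\prod_{i=1}^r(1-c_i)=1$, so we may set $w_i=c_i/(c_i-1)$.
Taking in turn $c=-1/t$, $c=(1+t)/t$, $c=1/(1+t)$, and clearing denominators, we get
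\begin{align}
\prod_{i=1}^r(1+c_it)&=(1+t)^r-t/x,\label{eq:c}\\
\prod_{i=1}^r\bigl(1+(1-c_i)t\bigr)&=1+t(1+t)^{r-1}/x,\label{eq:1-c}\\
\prod_{i=1}^r(1+w_it)&=1+t+x(-t)^r.\label{eq:w}
\end{align}

All our congruences involving $x$ hold coefficientwise in $\Z_p[x,1/x]$.
In particular, they can be differentiated, or evaluated at any $p$-adic unit.
By the above equations, the power sums of each of the three families $c_i$, $1-c_i$, $w_i$ belong to $\Z[x,1/x]$.
Hence a congruence in $\Z_p[z]$, evaluated on one of these families and summed over $i$, gives a congruence in $\Z_p[x,1/x]$.

The three products have a common shape, which the following lemma exploits.

\begin{lemma}\label{lemma:main}
Let $d,e,f$ be integers with $d>0$, and let $u,\alpha_1,\ldots,\alpha_r$ be elements of a field of characteristic zero such that
\[
\prod_{i=1}^r(1+\alpha_it)=(1+t)^e\bigl(1-ut^d(1+t)^f\bigr).
\]
Then for $n>0$ we have
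\begin{equation}\label{eq:powers}
\frac{(-1)^n}{n}\biggl(\sum_{i=1}^r\alpha_i^n-e\biggr)
=\sum_{0<j\le n/d}\binom{fj}{n-dj}\frac{u^j}{j},
\end{equation}
and furthermore
\begin{equation}\label{eq:logs}
\sum_{i=1}^r\LL_1(\alpha_i)-e\LL_1(1)
=\sum_{0<j<p/d}\binom{fj-1}{p-1-dj}\frac{u^j}{j}.
\end{equation}
\end{lemma}

\begin{proof}
Taking formal logarithms in the hypothesis gives
\[
\sum_{n>0}\biggl(\sum_{i=1}^r\alpha_i^n-e\biggr)\frac{(-t)^n}{n}
=\sum_{j>0}\frac{u^j}{j}\,t^{dj}(1+t)^{fj}.
\]
Comparing coefficients of $t^n$ yields Equation~\eqref{eq:powers}.
Now divide both sides by $1+t$ and compare coefficients of $t^{p-1}$.
Since $p-1$ is even, that coefficient in $(-t)^n/(1+t)$ equals $1$ if $n<p$, and $0$ otherwise.
This yields Equation~\eqref{eq:logs}.
\end{proof}

\section{Congruences modulo $p$ for sums $\sum_k\binom{rk}{k}x^k/k$}\label{sec:mod_p}

For $0\le b<p$ the binomial coefficient $\binom{a}{b}$ is a polynomial in $a$ with coefficients in $\Z_p$,
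so its residue modulo $p$ depends only on that of $a$.
We also use $\binom{rk}{k}=r\binom{rk-1}{k-1}$ for $k>0$,
and $\LL_1(1)\equiv 0\pmod{p}$, which one sees by pairing $k$ with $p-k$.

\begin{theorem}[{\cite[Theorem~3]{MT25}}]\label{thm:long}
For any odd prime $p$ and any $r\ge 1$ we have
\[
\sum_{0<k<p}\binom{rk}{k}\frac{x^k}{k}
\equiv
-rx^p\sum_{i=1}^r\LL_1(c_i)\pmod{p}.
\]
\end{theorem}

\begin{proof}
By Equation~\eqref{eq:c}, Lemma~\ref{lemma:main} applies to the $c_i$ with $(d,e,f,u)=(1,r,-r,1/x)$, and gives
\[
\sum_{i=1}^r\LL_1(c_i)-r\LL_1(1)=\sum_{0<j<p}\binom{-rj-1}{p-1-j}\frac{x^{-j}}{j}.
\]
Setting $j=p-k$ and multiplying by $x^p$ turns this into Equation~\eqref{eq:exact}.
Multiply that by $-r$ and reduce modulo $p$.
\end{proof}

To put the result for the shorter range in its original form we need a well-known symmetry of $\LL_1$.
Since $\binom{p}{k}/p=\binom{p-1}{k-1}/k\equiv(-1)^{k-1}/k\pmod{p}$ for $0<k<p$, we have
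\begin{equation}\label{eq:Q}
Q(z):=\frac{1-z^p-(1-z)^p}{p}\equiv\LL_1(z)\pmod{p}.
\end{equation}
The polynomial $Q$ has degree $p-1$, and visibly satisfies $Q(z)=(z-1)^pQ\bigl(z/(z-1)\bigr)$.
Therefore, in $\Z_p[z]$ we have
\begin{equation}\label{eq:symmetry}
\LL_1(z)\equiv(z-1)^p\LL_1\bigl(z/(z-1)\bigr)\pmod{p}.
\end{equation}

\begin{theorem}[{\cite[Theorem~4]{MT25}}]\label{thm:short}
For any odd prime $p$ and any $r\ge 1$ we have
\[
\sum_{0<k<p/r}\binom{rk}{k}\frac{x^k}{k}
\equiv
-\sum_{i=1}^r\frac{\LL_1(c_i)}{(1-c_i)^p}\pmod{p}.
\]
\end{theorem}

\begin{proof}
By Equation~\eqref{eq:w}, Lemma~\ref{lemma:main} applies to the $w_i$ with $(d,e,f,u)=(r,1,-1,(-1)^{r-1}x)$.
For integers $a,b\ge 0$ we have
\begin{equation}\label{eq:reflection}
(-1)^b\binom{-a-1}{b}=\binom{a+b}{a}=(-1)^a\binom{-b-1}{a}.
\end{equation}
Using this with $a=k$ and $b=p-1-rk$ we find
\begin{align*}
\sum_{i=1}^r\LL_1(w_i)-\LL_1(1)
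&=\sum_{0<k<p/r}(-1)^{(r-1)k}\binom{-k-1}{p-1-rk}\frac{x^k}{k}\\
&=\sum_{0<k<p/r}\binom{rk-p}{k}\frac{x^k}{k}.
\end{align*}
Reduce modulo $p$, and note that for $z=w_i$ the right-hand side of Equation~\eqref{eq:symmetry} equals $-\LL_1(c_i)/(1-c_i)^p$.
\end{proof}

\section{Lifting to congruences modulo $p^2$}\label{sec:mod_p^2}

For $0<k<p$ set
\[
a_k=\binom{rk-1-rp}{k-1},
\qquad
b_k=\binom{rk-1-(r-1)p}{k-1},
\]
so that $a_k$ is the binomial coefficient in Equation~\eqref{eq:exact}.
By Taylor's formula there is $\lambda_k\in\Z_p$ such that
$\binom{rk-1-mp}{k-1}\equiv\binom{rk-1}{k-1}+mp\lambda_k\pmod{p^2}$ for every integer $m$.
Taking $m=r$ and $m=r-1$ we obtain the extrapolation mentioned in the Introduction:
\begin{equation}\label{eq:key}
a_k\equiv b_k\pmod{p},
\qquad
r\bigl(rb_k-(r-1)a_k\bigr)\equiv\binom{rk}{k}\pmod{p^2}.
\end{equation}

The congruences to be proved involve sums of $p$th powers, which we normalize as
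\[
A=\frac{1}{p}\biggl(1-x^p\sum_{i=1}^r(1-c_i^p)\biggr),
\qquad
B=\frac{1}{p}\biggl(1-x^p\sum_{i=1}^r(1-c_i)^p\biggr).
\]
Note that $x^p\sum_{i=1}^rQ(c_i)=B-A$.

\begin{lemma}\label{lemma:exact}
We have
\[
A=r\sum_{0<k<p}a_k\frac{x^k}{k},
\qquad
B=(r-1)\sum_{0<k<p}b_k\frac{x^k}{k},
\]
and
\[
x^p\sum_{i=1}^r\LL_1(1-c_i)=\sum_{0<k<p}b_k\frac{x^k}{p-k}.
\]
\end{lemma}

\begin{proof}
Take $n=p$ and $d=1$ in Equation~\eqref{eq:powers}, and separate the term $j=p$.
As $\binom{fj}{k}/j=f\binom{fj-1}{k-1}/k$, we get
\[
\frac{1}{p}\biggl(e-\sum_{i=1}^r\alpha_i^p-u^p\biggr)
=f\sum_{0<k<p}\binom{f(p-k)-1}{k-1}\frac{u^{p-k}}{k}.
\]
For the $c_i$ we have $(e,f,u)=(r,-r,1/x)$, and multiplying by $-x^p$ gives the formula for $A$.
For the $1-c_i$ we have $(e,f,u)=(0,r-1,-1/x)$ by Equation~\eqref{eq:1-c}, and negating the upper index shows
\[
x^p\binom{f(p-k)-1}{k-1}u^{p-k}
=(-1)^{k-1}\binom{(r-1)(p-k)-1}{k-1}x^k
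=b_kx^k.
\]
This gives the formula for $B$ and, together with Equation~\eqref{eq:logs} for $j=p-k$, the last formula.
\end{proof}

The finite dilogarithm enters through a congruence of Granville~\cite[Equation~(6)]{Granville}, which takes only a few lines to prove.
The polynomial
\[
D(z)=Q(z)-\LL_1(1-z)+\LL_1(1)
\]
has degree less than $p$ and no constant term, and
\begin{equation}\label{eq:D'}
zD'(z)=-z^p+z(1-z)^{p-1}+1-(1-z)^{p-1}=pQ(z).
\end{equation}
Hence the coefficient of $z^k$ in $D$ is $p/k$ times that in $Q$, and Equation~\eqref{eq:Q} implies
\begin{equation}\label{eq:Granville}
p\LL_2(z)\equiv D(z)\pmod{p^2}.
\end{equation}

The next three theorems are now independent of each other, and each is a comparison of coefficients.
The first uses Wolstenholme's theorem~\cite{Wolstenholme} that $\LL_1(1)\equiv 0\pmod{p^2}$ for $p>3$.

\begin{theorem}[{\cite[Theorem~14]{MT25}}]\label{thm:over_k}
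For any prime $p>3$ and any $r\ge 1$ we have
\begin{align*}
\sum_{0<k<p}\binom{rk}{k}\frac{x^k}{k}
&\equiv
\frac{1}{p}\biggl(2-(r-2)x^p\sum_{i=1}^r(c_i^p-1)-rx^p\sum_{i=1}^r(1-c_i)^p\biggr)\\
&\quad+prx^p\sum_{i=1}^r\bigl(\LL_2(c_i)-\LL_2(1-c_i)\bigr)\pmod{p^2}.
\end{align*}
\end{theorem}

\begin{proof}
The first term on the right equals $rB-(r-2)A$.
Since $Q(1-z)=Q(z)$, Equation~\eqref{eq:Granville} gives
$p\LL_2(z)-p\LL_2(1-z)\equiv\LL_1(z)-\LL_1(1-z)\pmod{p^2}$.
By Equation~\eqref{eq:exact}, Lemma~\ref{lemma:exact} and Wolstenholme's theorem, the second term is therefore congruent to
\[
r\sum_{0<k<p}(a_k-b_k)\frac{x^k}{p-k}
\equiv
r\sum_{0<k<p}(b_k-a_k)\frac{x^k}{k}\pmod{p^2},
\]
where we have used that $p$ divides $a_k-b_k$.
Altogether, the coefficient of $x^k/k$ on the right is congruent to
\[
r(r-1)b_k-r(r-2)a_k+r(b_k-a_k)=r\bigl(rb_k-(r-1)a_k\bigr),
\]
and Equation~\eqref{eq:key} completes the proof.
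\end{proof}

\begin{theorem}[{\cite[Theorem~15]{MT25}}]\label{thm:plain}
For any odd prime $p$ and any $r\ge 1$ we have
\[
\sum_{0\le k<p}\binom{rk}{k}x^k
\equiv
x^p\sum_{i=1}^r\frac{1-c_i}{r-1+c_i}\bigl(r-(r-1)c_i^p-r(1-c_i)^p\bigr)\pmod{p^2}.
\]
\end{theorem}

\begin{proof}
By Equation~\eqref{eq:D'}, the polynomial $G(z)=z^p/p+rD(z)$ satisfies $zG'(z)=r-(r-1)z^p-r(1-z)^p$.
Each $c_i$ is transcendental over $\Q_p$, because $x=-c_i^{r-1}/(c_i-1)^r$,
and differentiating this relation gives $x\,dc_i/dx=c_i(1-c_i)/(r-1+c_i)$.
Thus the right-hand side of the theorem is the result of applying $x^{p+1}\,d/dx$ to $\sum_{i=1}^rG(c_i)$.
Up to an additive constant, Lemma~\ref{lemma:exact} evaluates this sum as
\[
x^{-p}\biggl(-\frac{1}{p}+A+r(B-A)+r\sum_{0<k<p}b_k\frac{x^k}{k-p}\biggr).
\]
The operator sends $x^{k-p}$ to $(k-p)x^k$, and so the right-hand side of the theorem equals
\[
1+r\sum_{0<k<p}\Bigl((r-1)(b_k-a_k)\frac{k-p}{k}+b_k\Bigr)x^k.
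\]
Since $p$ divides $b_k-a_k$, the factor $(k-p)/k$ can be dropped modulo $p^2$, and Equation~\eqref{eq:key} applies.
\end{proof}

We do not need the following result, which was a step towards Theorem~\ref{thm:over_k} in~\cite{MT25}, but it is just as quick to obtain.

\begin{theorem}[{\cite[Theorem~13]{MT25}}]\label{thm:over_k^2}
For any odd prime $p$ and any $r\ge 1$ we have
\begin{align*}
\sum_{0<k<p}\binom{rk}{k}\frac{x^k}{k^2}
&\equiv
\frac{1}{p^2}\biggl(-1+(r-1)x^p\sum_{i=1}^r(c_i^p-1)+rx^p\sum_{i=1}^r(1-c_i)^p\biggr)\\
&\quad+rx^p\sum_{i=1}^r\LL_2(1-c_i)\pmod{p}.
\end{align*}
\end{theorem}

\begin{proof}
We have $D(1-z)=Q(z)-\LL_1(z)+\LL_1(1)$.
By Equations~\eqref{eq:Granville} and~\eqref{eq:exact}, $p$ times the right-hand side is thus congruent modulo $p^2$ to
\[
(r-1)A-rB+r\biggl(B-A-\sum_{0<k<p}a_k\frac{x^k}{p-k}\biggr)
=p\sum_{0<k<p}\frac{ra_kx^k}{k(k-p)},
\]
where the equality comes from the formula for $A$ in Lemma~\ref{lemma:exact}.
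Divide by $p$, and use $ra_k\equiv\binom{rk}{k}\pmod{p}$.
\end{proof}

\section{Intermediate ranges of summation}\label{sec:ranges}

The first method of~\cite{MT25} is based on the next theorem, which is stated there in terms of $z_i=1/w_i$.
It has played no role above, but it also follows from Lemma~\ref{lemma:main}.
Here $\delta$ is the Kronecker symbol.

\begin{theorem}[{\cite[Theorem~2]{MT25}}]\label{thm:ranges}
Let $1\le m<r<p$, and let $I_m$ be the set of positive integers $k$ with $(m-1)p/(r-1)\le k<mp/r$. Then
\[
\frac{p}{r}\sum_{k\in I_m}\binom{rk}{k}\frac{x^k}{k}
\equiv
\delta(m,1)+(-1)^m\sum_{i_1<\dots<i_m}w_{i_1}^p\cdots w_{i_m}^p\pmod{p^2}.
\]
\end{theorem}

\begin{proof}
For $0\le h<r$ set $T_h=\sum_{0<k<hp/r}\binom{rk}{k}x^k/k$.
If $0<h<r$ then $hp/r$ is less than $p$ and is not an integer.
Equation~\eqref{eq:powers} for the $w_i$ with $n=hp$, and Equation~\eqref{eq:reflection} with $a=k-1$ and $b=hp-rk$, give
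\[
\frac{1}{h}\biggl(1-\sum_{i=1}^rw_i^{hp}\biggr)
=p\sum_{0<k<hp/r}\binom{rk-1-hp}{k-1}\frac{x^k}{k}
\equiv\frac{p}{r}\,T_h\pmod{p^2}.
\]
Because $r<p$, working modulo $t^r$ and $p^2$ we deduce
\begin{align*}
\prod_{i=1}^r(1-w_i^pt)
&=(1-t)\exp\biggl(\sum_{h>0}\Bigl(1-\sum_{i=1}^rw_i^{hp}\Bigr)\frac{t^h}{h}\biggr)\\
&\equiv(1-t)\biggl(1+\frac{p}{r}\sum_{0<h<r}T_ht^h\biggr).
\end{align*}
The coefficient of $t^m$ in the last expression is $-\delta(m,1)+(p/r)(T_m-T_{m-1})$.
Any index $k$ that occurs in $T_m-T_{m-1}$ but lies outside $I_m$ satisfies $(r-1)k<(m-1)p\le rk$.
Then $(m-1)p$ is a factor in the numerator of $\binom{rk}{k}=rk(rk-1)\cdots(rk-k+1)/k!$, and that term vanishes modulo $p$.
\end{proof}

\section{A numerical application}\label{sec:numerical}

Lemma~\ref{lemma:exact} and Equation~\eqref{eq:key} also give, for every odd prime $p$,
\begin{equation}\label{eq:no_dilog}
(r-1)\sum_{0<k<p}\binom{rk}{k}\frac{x^k}{k}\equiv r^2B-(r-1)^2A\pmod{p^2}.
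\end{equation}
When $p$ does not divide $r-1$ this can replace Theorem~\ref{thm:over_k} in applications,
with the advantage that no values of $\LL_2$ are required.

For example, take $r=3$ and $x=2$, so that the $c_i$ are $1/2$ and $1\pm\sqrt{-1}$. Then $B=0$.
Set $\varepsilon=\bigl(\frac{2}{p}\bigr)2^{(p-1)/2}$ and $q_p(2)=(2^{p-1}-1)/p$.
We have $\sum_ic_i^p=2^{-p}+2\varepsilon$ and $2^p=2\varepsilon^2$, whence
\[
pA=2-6\varepsilon^2+4\varepsilon^3=2(\varepsilon-1)^2(2\varepsilon+1).
\]
Since $\varepsilon\equiv 1\pmod{p}$ and $\varepsilon-1=p\,q_p(2)/(\varepsilon+1)$,
we find $A\equiv\frac{3}{2}p\,q_p(2)^2\pmod{p^2}$, and Equation~\eqref{eq:no_dilog} becomes
\[
\sum_{0<k<p}\binom{3k}{k}\frac{2^k}{k}\equiv-3p\,q_p(2)^2\pmod{p^2}.
\]
This conjecture of Z.-W.~Sun was proved in~\cite[Section~6]{MT25} with the help of special values of the finite dilogarithm.

\end{document}
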